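\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem*{claim*}{Claim}

\DeclareMathOperator{\st}{st}
\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\Lk}{Lk}

\title{A Short Proof of the Uniqueness Theorem\\ for Regular CAT(0) Cube Complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Lazarovich's theorem that a finite flag complex $L$ determines a unique CAT(0) cube complex with all vertex links $L$ exactly when $L$ is superstar-transitive. Necessity, the longer half of the original argument, is reduced to writing down a subcomplex of a single cube and checking a one-line identity between permutations. The proof also shows that when uniqueness fails, it already fails among universal covers of finite complexes.
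\end{abstract}

\section{Introduction}

A regular tree is determined by its degree. In higher dimensions the role of the degree is played by the vertex link, and one may ask when a CAT(0) cube complex that has the same link everywhere is determined by that link.

To fix terms, a cube complex is CAT(0) when it is connected and simply connected and its vertex links are flag simplicial complexes (see \cite{Gro87}). Given a finite flag complex $L$, we follow \cite{Laz18} in calling $X$ an \emph{$L$-cube-complex} if every vertex of $X$ has link isomorphic to $L$. A CAT(0) example always exists, namely the Davis complex $D(L)$, which is recalled in Subsection \ref{sub:davis}. The question is whether there are others, up to combinatorial isomorphism.

The corresponding problem for polygonal complexes is discussed in \cite{FHT11}. Some links admit a continuum of such complexes \cite{BaBr94,Hag91}, and others admit only one \cite{Swi98,Wis96}. Square complexes were treated in \cite{Laz14}, and the graphs arising there were studied in \cite{GLST15}. Lazarovich then settled the question for cube complexes of all dimensions, in terms of the following condition on the open stars $\st(\sigma)$ of the simplices of $L$.

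\begin{defn}
We call $L$ \emph{superstar-transitive} if, whenever $\sigma$ and $\sigma'$ are simplices of $L$, each isomorphism $\st(\sigma)\to\st(\sigma')$ that takes $\sigma$ to $\sigma'$ is the restriction of an automorphism of $L$.
\end{defn}

\begin{thm}[Lazarovich {\cite[Theorem 1.2]{Laz18}}]\label{thm:main}
For a finite flag simplicial complex $L$, every CAT(0) $L$-cube-complex is isomorphic to $D(L)$ if and only if $L$ is superstar-transitive.
\end{thm}

The theorem is quoted and used in \cite{Woo21,AmLa26}, and we know of no proof other than the original one. There, sufficiency is proved by building an isomorphism between two complexes, keeping track of both vertices and link maps. For necessity, one normalizes a counterexample of minimal dimension $k$, separates the cases $k=0$ and $k\ge1$, and cuts out and reglues a sector of $D(L)$. One then multiplies $2^k$ link maps along a Hamiltonian cycle of a cube, and analyses the product by a further induction with three cases.

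In the proof given here both implications go through one standard observation: $X\cong D(L)$ exactly when the links of $X$ can be identified with $L$ compatibly along edges.
\begin{itemize}
\item For sufficiency we choose these identifications one vertex at a time. There is no map to construct, and only one consistency check.
\item For necessity we turn an isomorphism of stars into a subcomplex of the cube $[0,1]^{L^{(0)}}$ whose links can be read off from its definition. Compatible identifications on its universal cover give a family of permutations $g_A$, and repeating the substitution $g_A\mapsto g_{A\cup\{t\}}^{-1}g_A$ produces the required automorphism. No minimal counterexample, regluing, hyperplanes or division into cases is needed.
\end{itemize}
Apart from covering theory and the basic properties of $D(L)$, the only result we quote is that the 1-skeleton of a CAT(0) cube complex is a median graph.

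Several of the underlying ideas are borrowed. Induction on the distance from a base vertex, twisting over a sector, and detecting the twist by an alternating product all come from \cite{Laz18}. Our subcomplex is a variant of Davis's subcomplex of the cube with constant link \cite[Section 1.2]{Dav08}. The substitution above is a non-commutative discrete derivative, like those behind the Gray code products of nilspace theory \cite{ACS10,Can16}. Correcting one direction at a time is also how one proves Moore's theorem that simplicial groups are Kan complexes, and its cubical analogue \cite{Ton92}.

The paper is organized as follows.

In section 2 we rewrite superstar-transitivity in terms of vertices, and recall what we need about distances in CAT(0) cube complexes and about $D(L)$.

In section 3 we prove Theorem \ref{thm:main}.

\section{Preliminaries}

\subsection{Stars and transfer maps}

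We regard simplices as non-empty sets of vertices, and use the following notation.
\begin{itemize}
\item For a vertex $s$ of a flag complex, $N(s)$ consists of $s$ and its neighbours. The \emph{closed star} $\St(s)$ is the full subcomplex on $N(s)$. For a simplex $\sigma$ we put $N(\sigma)=\bigcup_{s\in\sigma}N(s)$.
\item The \emph{open star} $\st(\sigma)$ consists of the (open) simplices having a vertex in $\sigma$. An isomorphism of open stars is a bijection between these sets of simplices that preserves the face relation in both directions.
\item The vertices of the \emph{link} $\Lk(x)$ of a vertex $x$ in a cube complex are the edges at $x$. A set of them is a simplex when it spans a cube.
\item An edge $e$ from $x$ to $y$ is a vertex of both $\Lk(x)$ and $\Lk(y)$. The \emph{transfer map} $\tau_e$ is the isomorphism from its closed star in $\Lk(x)$ to its closed star in $\Lk(y)$ that fixes $e$, and sends an edge spanning a square with $e$ to the opposite side of that square.
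\end{itemize}

\begin{defn}
Let $K$ and $L$ be flag complexes and let $\sigma$ be a simplex of $K$. A \emph{star map} is a map $\phi:N(\sigma)\to L^{(0)}$ that restricts to an isomorphism $\St(s)\to\St(\phi s)$ for each $s\in\sigma$.
\end{defn}

The next lemma is just a translation between simplices and vertices.

\begin{lem}\label{lem:stars}
Star maps are injective. The isomorphisms $\st(\sigma)\to\st(\sigma')$ are exactly the maps induced by star maps $\phi$ with $\phi(\sigma)=\sigma'$.
\end{lem}

\begin{proof}
Let $\phi$ be a star map and suppose $\phi u=\phi v$, where $u\in N(s)$, $v\in N(t)$ and $s,t\in\sigma$. The vertices $u,t$ of $\St(s)$ have equal or adjacent images, so $u\in N(t)$, and then $u=v$. Thus $\phi$ is injective. For each $s\in\sigma$ it maps the simplices containing $s$ onto those containing $\phi s$, so it induces an isomorphism $\st(\sigma)\to\st(\phi\sigma)$.

Conversely, an isomorphism $\psi:\st(\sigma)\to\st(\sigma')$ matches the minimal elements, which are the vertices of $\sigma$ and $\sigma'$. For $s\in\sigma$ it therefore restricts to an isomorphism $\st(s)\to\st(\psi s)$. These are the face posets of the links of $s$ and $\psi s$ (empty face included), so the restriction is induced by an isomorphism $\phi_s:\St(s)\to\St(\psi s)$ taking $s$ to $\psi s$. For distinct $s,t\in\sigma$ we have $\psi\{s,t\}=\{\psi s,\psi t\}$, so $\phi_s$ and $\phi_t$ agree on $s$ and $t$. They send any other $v\in N(s)\cap N(t)$ to the third vertex of $\psi\{s,t,v\}$. Hence the maps $\phi_s$ combine into a star map.
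\end{proof}

So $L$ is superstar-transitive if and only if every star map from $L$ to itself extends to an automorphism. In that case every star map from a complex $K\cong L$ to $L$ extends to an isomorphism $K\to L$.

\subsection{Descending edges in a CAT(0) cube complex}

Let $X$ be a CAT(0) cube complex with a base vertex $o$. The \emph{height} $|x|$ of a vertex is its distance from $o$ in the 1-skeleton. Since $X$ is simply connected and its 2-cells are squares, the 1-skeleton is bipartite, so adjacent vertices differ in height by one. An edge $xy$ \emph{descends} from $x$ if $|y|<|x|$.

We use the following form of \cite[Theorem 6.1]{Che00}: every 4-cycle in $X$ bounds a square, and any three vertices have a \emph{median}, i.e., a vertex that lies on a shortest edge path between each two of them.

\begin{lem}\label{lem:square}
Two distinct edges $xy$, $xy'$ descending from $x$ lie in a square $xyzy'$ with $|z|=|x|-2$.
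\end{lem}

\begin{proof}
Let $z$ be a median of $o,y,y'$. Since $|y|=|y'|$, it is equidistant from $y$ and $y'$, which are at distance two. So $z$ is adjacent to both, and $|z|=|y|-1$.
\end{proof}

\subsection{The Davis complex}\label{sub:davis}

The right-angled Coxeter group $W_L$ is generated by the vertices of $L$, subject to the relations $s^2=1$ for each vertex $s$ and $stst=1$ for each edge $\{s,t\}$. The complex $D(L)$ has vertex set $W_L$, and has a cube on each coset $w\langle\sigma\rangle$, where $\sigma$ is a simplex of $L$. It is a CAT(0) cube complex. Labelling the edge $\{w,ws\}$ by $s$ identifies every vertex link with $L$, and opposite sides of a square get the same label (see \cite{Dav08}).

\section{Uniqueness and superstar-transitivity}

\begin{defn}
An \emph{atlas} on an $L$-cube-complex is a family of isomorphisms $c_x:\Lk(x)\to L$, one for each vertex, such that for every edge $e$ from $x$ to $y$,
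\begin{equation}\label{eq:atlas}
c_x=c_y\circ\tau_e\quad\text{on }\St(e).
\end{equation}
\end{defn}

Reversing $e$ inverts $\tau_e$, so it is enough to check \eqref{eq:atlas} in one direction.

\begin{lem}\label{lem:atlas}
A CAT(0) $L$-cube-complex $X$ is isomorphic to $D(L)$ if and only if it has an atlas.
\end{lem}

\begin{proof}
The edge labels of $D(L)$ form an atlas. Conversely, given an atlas on $X$, label each edge $e=xy$ by $c_x(e)=c_y(e)$. By \eqref{eq:atlas}, parallel edges of a cube have equal labels, so the boundary of each square reads a relator $stst$. As $X$ is simply connected, the product in $W_L$ of the labels along an edge path from $o$ to $x$ depends only on $x$. This defines a map $X^{(0)}\to W_L$, which takes cubes bijectively to cubes and so extends to a combinatorial map $X\to D(L)$. On the link of $x$ it induces the isomorphism $c_x$. It is therefore a covering map, and an isomorphism because $D(L)$ is simply connected.
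\end{proof}

We can now prove the two implications of Theorem \ref{thm:main}.

\begin{proof}[Proof of sufficiency]
Let $L$ be superstar-transitive and let $X$ be a CAT(0) $L$-cube-complex. By Lemma \ref{lem:atlas} it suffices to find an atlas. We choose $c_x$ by induction on $|x|$, so that \eqref{eq:atlas} holds for the edges descending from $x$. Since every edge descends from one of its endpoints, the result is an atlas.

Take $c_o$ to be any isomorphism. For $x\ne o$, the edges descending from $x$ form a simplex $\sigma$ of $\Lk(x)$, by Lemma \ref{lem:square} and the flag condition. For each $e=xy$ in $\sigma$, condition \eqref{eq:atlas} asks that $c_x$ restrict to the isomorphism $c_y\circ\tau_e:\St(e)\to\St(c_y(e))$.

These requirements are consistent. Indeed, let $e=xy$ and $e'=xy'$ be distinct elements of $\sigma$, let $z$ be as in Lemma \ref{lem:square}, and let $f\in N(e)\cap N(e')$. By the flag condition $e,e',f$ lie in a cube, which contains $y,y'$ and $z$. Let $f_z$ be the edge of this cube at $z$ that is parallel to $f$. We already know \eqref{eq:atlas} for the edges $yz$ and $y'z$, so
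\[
c_y(\tau_e f)=c_z(f_z)=c_{y'}(\tau_{e'}f).
\]
The requirements thus define a star map $N(\sigma)\to L^{(0)}$. By superstar-transitivity it extends to an isomorphism $c_x:\Lk(x)\to L$.
\end{proof}

\begin{proof}[Proof of necessity]
Suppose that every CAT(0) $L$-cube-complex is isomorphic to $D(L)$. Put $V=L^{(0)}$, let $\sigma$ be a simplex of $L$, and let $\phi:N(\sigma)\to V$ be a star map. We must extend $\phi$ to an automorphism of $L$.

As $\phi$ is injective and $V$ is finite, $\phi$ extends to a permutation $\pi$ of $V$. Let $L'=\pi^{-1}(L)$, a copy of $L$ on the same vertex set. For $s\in\sigma$, the permutation $\pi$ maps the simplices of $L$ containing $s$ onto those containing $\pi s$. Hence \emph{$L$ and $L'$ have the same simplices meeting $\sigma$}. In particular, for $s\in\sigma$ the set $N(s)$ is the same in both.

Identify the vertices of the cube $[0,1]^V$ with the subsets $A\subseteq V$, and put
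\[
L_A=\begin{cases}L' & \text{if }A\cap\sigma=\emptyset,\\ L & \text{otherwise.}\end{cases}
\]
Consider a face of the cube of positive dimension, with set of directions $\rho\subseteq V$. Whether $\rho$ is a simplex of $L_A$ does not depend on the vertex $A$ of that face. Indeed, if $\rho$ meets $\sigma$ then $L$ and $L'$ agree about $\rho$, and otherwise $A\cap\sigma$ is constant on the face. The faces with $\rho\in L_A$, together with the vertices, therefore form a subcomplex $Y$ of $[0,1]^V$. If we name edges by their directions, the link of $A$ in $Y$ is $L_A$ and all transfer maps are identity maps.

The complex $Y$ is connected, since it contains every edge of the cube. Its universal cover is a CAT(0) $L$-cube-complex, so it is isomorphic to $D(L)$ and has an atlas. The face with vertices $A\subseteq\sigma$ lies in $Y$. Lift it to the universal cover and restrict the atlas to the vertices of the lift. Writing $A+s$ for $A\cup\{s\}$, we obtain isomorphisms $g_A:L_A\to L$, for $A\subseteq\sigma$, such that
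\begin{equation}\label{eq:family}
g_A=g_{A+s}\quad\text{on }N(s)\qquad\text{for all }A\subseteq\sigma\text{ and }s\in\sigma.
\end{equation}

\begin{claim*}
Let $g_A:L_A\to L$ be any isomorphisms satisfying \eqref{eq:family}, and let $t\in\sigma$. Then the maps $h_A=g_{A+t}^{-1}\circ g_A$ are again isomorphisms $L_A\to L$ satisfying \eqref{eq:family}. They all fix $N(t)$ pointwise, as well as each vertex that is fixed by all the $g_A$.
\end{claim*}

\begin{proof}[Proof of the claim]
Since $L_{A+t}=L$, the map $h_A$ is an isomorphism $L_A\to L$. It fixes $N(t)$ pointwise by \eqref{eq:family}, and it clearly fixes any vertex fixed by both $g_A$ and $g_{A+t}$. Now let $s\in\sigma$ and $v\in N(s)$. As $s\in N(t)$, the map $h_A$ fixes $s$, so $w=h_A(v)$ also lies in $N(s)$. Then \eqref{eq:family} gives
\[
g_{A+s+t}(w)=g_{A+t}(w)=g_A(v)=g_{A+s}(v),
\]
that is, $h_{A+s}(v)=w=h_A(v)$.
\end{proof}

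Apply the claim successively, once for each $t\in\sigma$. In the resulting family, the member indexed by $\emptyset$ is an isomorphism $g:L'\to L$ that fixes $N(\sigma)$ pointwise. Thus $\pi\circ g^{-1}$ is an automorphism of $L$ extending $\phi$.
\end{proof}

\begin{rem}
Uniqueness was applied only to the universal cover of $Y$. So if $L$ is not superstar-transitive, then $[0,1]^{L^{(0)}}$ contains a connected $L$-cube-complex whose universal cover is not $D(L)$. In particular, there is a CAT(0) $L$-cube-complex other than $D(L)$ that admits a free cocompact group action.
\end{rem}

\end{document}
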